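\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Gp}{\operatorname{Gp}}
\newcommand{\FG}{\operatorname{FG}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{S\Gamma}

\begin{document}
\title{The large scale geometry of one-relation inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated inverse monoid with one defining relation has asymptotic dimension at most two, and hence Property A, and that its Sch\"utzenberger graphs are uniformly hyperbolic whenever its maximal group image is hyperbolic. Neither $E$-unitarity nor any bound on distortion is assumed: the Sch\"utzenberger graphs may map to the group with infinite fibres. We also give negative answers to the three questions of Kambites and Szak\'acs on the algorithmic consequences of bounded group distortion, and show that for special inverse monoids the last of them has a positive answer when the maximal group image has decidable subgroup membership problem.
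\end{abstract}

\maketitle

\section{Introduction}

Inverse monoids describe partial symmetries much as groups describe global ones, and in place of a single Cayley graph they have a family of \emph{Sch\"utzenberger graphs}. Presentations with one relation have long been central to their study. Ivanov, Margolis and Meakin \cite{IMM} reduced the word problem for one-relation monoids to that for one-relator inverse monoids, and Gray \cite{Gray} later showed that Magnus's solution to the word problem for one-relator groups has no analogue in this setting. It has been much less clear how much of the \emph{geometry} of one-relator groups survives.

There are both combinatorial and analytic reasons to ask. The shape of the Sch\"utzenberger graphs underlies the solutions to the word problem for sparse relators \cite{HLM} and for finitely presented tree-like inverse monoids \cite{GSSz}. Hyperbolicity has been investigated in \cite{GSSz} and, for ordinary one-relator monoids, in \cite{GG}. On the analytic side, the Sch\"utzenberger graphs together form a metric space whose coarse invariants govern properties of the associated $C^*$-algebras \cite{LM, CMSz}. For one-relator groups these invariants are well understood. Such groups have Property A by a theorem of Guentner \cite{Gue}, and asymptotic dimension at most two by a theorem of Tselekidis \cite{Tse}.

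The usual way to transfer such information to an inverse monoid is through the map $\sigma$ to its maximal group image. Lled\'o and Mart\'inez \cite{LM} showed that Property A lifts when the monoid is $E$-unitary, that is, when $\sigma$ is injective on each Sch\"utzenberger graph. Kambites and Szak\'acs \cite{KSz} extended this to maps with uniformly finite fibres, and began a systematic study of the \emph{distortion} of $\sigma$. But a single relation is enough to make $\sigma$ behave very badly. It can distort every Sch\"utzenberger graph without bound \cite[Theorem 4.6]{KSz}. It can also have infinite fibres: in $\Inv\langle a,t\mid aa^{-1}a^{-1}a\,tat^{-1}=1\rangle$, the element $a$ is a unit of infinite order with trivial image. Our main aim is to show that the large scale geometry of one-relator groups passes to one-relation inverse monoids nevertheless.

After recalling some background in Section~\ref{sec:prelim}, we construct in Section~\ref{sec:split} a Magnus hierarchy for the Sch\"utzenberger graphs themselves. Its pieces are coarsely embedded, with control independent of the graph, however badly the graph maps to the group. In Section~\ref{sec:asdim} we use it to prove that \emph{every one-relation inverse monoid has asymptotic dimension at most two} (Corollary~\ref{cor:asdim}). In the $E$-unitary case this can also be deduced from \cite{Tse} and the monotonicity of asymptotic dimension under injective Lipschitz maps \cite{BST}, but that argument is unavailable in general.

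In Section~\ref{sec:hyp} we prove that \emph{if the maximal group image of a one-relation inverse monoid is hyperbolic, then its Sch\"utzenberger graphs are uniformly hyperbolic} (Corollary~\ref{cor:hyp}). The main new ingredient is that two sheets of a Sch\"utzenberger graph lying over the same coset of a Magnus subgroup cannot run side by side for long. The theorem is false for two relations. Both results apply also to the Cayley graphs of right cancellative one-relation monoids. They are geometric statements, and we do not derive from them a solution to any word problem.

Section~\ref{sec:questions}, which is independent of Sections~\ref{sec:split}--\ref{sec:hyp}, concerns the algorithmic side of the subject and settles the three questions left open in \cite{KSz}. We construct a finitely presented special $F$-inverse monoid with right reversible prefix monoid, nilpotent maximal group image and undecidable word problem. We construct another whose maximal group image is a right-angled Artin group and whose distortion has no recursive bound. Finally we prove that the second phenomenon can occur only when the maximal group image has a finitely generated subgroup with undecidable membership problem.

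\section{Inverse Monoids and Coarse Geometry}\label{sec:prelim}

In this section we fix notation and recall the facts we need. Generating sets are finite, and a connected graph $Y$ carries its path metric $d_Y$. An \emph{immersion} of graphs is a locally injective morphism. It takes reduced paths to reduced paths, and so is injective on fundamental groups.

Let $S=\Inv\langle X\mid R\rangle$, with maximal group image $\sigma\colon S\to G=\Gp\langle X\mid R\rangle$. The \emph{Sch\"utzenberger graph} $\Sg(s)$ is the strongly connected component of $s$ in the right Cayley graph of $S$. Its labelling is an immersion into the rose with petals $X$. By a theorem of Stephen \cite{Ste}, a word represents an element above $s$ in the natural partial order if and only if it labels a path from $ss^{-1}$ to $s$ in $\Sg(s)$. Moreover, $\Sg(s)$ is the direct limit of the graphs obtained from a path labelled by a word for $s$ by repeating two operations: folding edges, and sewing on one side of a relation parallel to a path labelled by the other side.

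The monoid $S$ is \emph{$E$-unitary} if $\sigma$ is injective on every Sch\"utzenberger graph. It is \emph{$F$-inverse} if every $\sigma$-class has a greatest element, which implies that it is $E$-unitary. A presentation is \emph{special} if its relations have the form $r=1$. In that case every relator labels a loop at every vertex of every Sch\"utzenberger graph, and the prefixes of the relators generate the \emph{prefix monoid} $P\leq G$. If $S$ is special and $E$-unitary, we regard $\Sg(1)$ as a subgraph of the Cayley graph of $G$, with vertex set $P$. The Sch\"utzenberger graph of the label of a path $p$ starting at $1$ is then
\begin{equation}\label{eq:closure}
Y(p)=p\cup\bigcup_{y\in p}y\,\Sg(1).
\end{equation}

An \emph{$r$-chain} in a metric space is a finite sequence whose consecutive terms are at distance at most $r$. We write $N_r(A)$ for the closed $r$-neighbourhood of $A$.

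\begin{Def}[asymptotic dimension]
A family of metric spaces has \emph{asymptotic dimension at most $n$} if for every $r$ there is a $D$ such that each member can be coloured with $n+1$ colours so that all monochromatic $r$-chains have diameter at most $D$. The asymptotic dimension of $S$ is that of the family of vertex sets of its Sch\"utzenberger graphs.
\end{Def}

The family of all trees has asymptotic dimension at most one. Upper bounds are preserved by uniform coarse equivalences, by taking subsets, and by taking neighbourhoods of a fixed radius \cite{NY}. We shall use the following standard observation.

\begin{Lem}\label{lem:union}
If $r$-chains in $A$ have diameter at most $D$, and $(D+2r)$-chains in $B$ have diameter at most $D'$, then $r$-chains in $A\cup B$ have diameter at most $D'+2D+2r$.
\end{Lem}

\begin{proof}
If the chain meets $B$, then its terms in $B$ form a $(D+2r)$-chain, and every other term is within $D+r$ of one of them.
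\end{proof}

\section{A Magnus Hierarchy for Sch\"utzenberger Graphs}\label{sec:split}

In this section we isolate the one property of Sch\"utzenberger graphs which we need, and show that it is inherited along a hierarchy. The use of cyclic covers is the topological form of the method of Magnus and Moldavanski\u{\i}; see \cite{LinH} for the case of groups.

\begin{Def}[$(\Gamma,w)$-graph]
A \emph{one-relator pair} $(\Gamma,w)$ consists of a finite connected graph $\Gamma$ and a non-empty cyclically reduced closed path $w$ in $\Gamma$. Its \emph{group} is $G=\pi_1(\Gamma)/\langle\!\langle w\rangle\!\rangle$, and its \emph{Cayley graph} $C$ is the corresponding regular cover of $\Gamma$. A \emph{$(\Gamma,w)$-graph} is a connected graph $Y$ with an immersion into $\Gamma$, such that the complex $\overline Y$ obtained by attaching a disc along every closed lift of $w$ is simply connected.
\end{Def}

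The immersion of a $(\Gamma,w)$-graph lifts to an immersion $Y\to C$, and we always fix such a lift. It need not be injective, since $w$ may have lifts to $Y$ which are not closed. Part (2) of the next proposition is essentially the simple connectivity of Steinberg's Sch\"utzenberger complexes \cite{Stb}.

\begin{Prop}\label{prop:examples}
Let $\Gamma$ be the rose on $X$, and $w$ a non-empty cyclically reduced word. The following are $(\Gamma,w)$-graphs:
\begin{enumerate}
\item the Schreier graph of any subgroup of the free group $\FG(X)$ generated by a set of conjugates of $w$;
\item every Sch\"utzenberger graph of $\Inv\langle X\mid u_i=v_i\ (i\in I)\rangle$, if each $u_iv_i^{-1}$ is trivial or conjugate to $w^{\pm1}$ in $\FG(X)$;
\item the right Cayley graph of $\Mon\langle X\mid u=v\rangle$, if this monoid is right cancellative and $uv^{-1}$ is conjugate to $w$ in $\FG(X)$.
\end{enumerate}
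\end{Prop}

\begin{proof}
Each of these graphs immerses in $\Gamma$. A reduced loop labelled by a conjugate of $w$ consists of a path, a closed lift of a cyclic permutation of $w$, and the reverse of the first path. So it suffices to show that the group of labels of loops at a base vertex is generated by conjugates of $w$.

In (1) this is the hypothesis. In (2) the group is trivial at the start of Stephen's procedure, is unchanged by folding, and acquires one generator, conjugate to $(u_iv_i^{-1})^{\pm1}$, at each sewing. Every loop in the limit comes from a finite stage. In (3) the group is generated by the elements $pq^{-1}$, where $p$ and $q$ are positive words equal in the monoid, and hence by the elements $puv^{-1}p^{-1}$.
\end{proof}

If all the words $u_iv_i^{-1}$ are freely trivial, the same argument shows that the graphs are trees. We leave this case aside from now on.

Let $\Gamma_w$ be the subgraph of $\Gamma$ traversed by $w$. The \emph{complexity} of $(\Gamma,w)$ is the non-negative integer $|w|-|V(\Gamma_w)|$, and the pair is \emph{elementary} if $\Gamma_w$ is a circle. A \emph{Magnus subgraph} of $\Gamma$ is a subgraph omitting some edge of $\Gamma_w$. The fundamental group of each of its components is a free factor of $\pi_1(\Gamma)$ containing no conjugate of $w$, and so embeds in $G$ by the Freiheitssatz \cite{LS}. Thus the preimage in $C$ of a Magnus subgraph is a forest.

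\begin{Def}[twins]
Let $A$ be a Magnus subgraph and $Y$ a $(\Gamma,w)$-graph. Two distinct components of the preimage of $A$ in $Y$ are \emph{$A$-twins} if they map into the same component of the preimage of $A$ in $C$.
\end{Def}

\begin{Lem}\label{lem:elementary}
If $(\Gamma,w)$ is elementary, then the embedded cycles of a $(\Gamma,w)$-graph are pairwise disjoint and have length at most $|w|$. In particular, the $(\Gamma,w)$-graphs are uniformly quasi-isometric to trees.
\end{Lem}

\begin{proof}
In a simply connected complex, an edge lying on no disc is a bridge. So every cycle lies in the preimage of the circle $\Gamma_w$, and is a component of that preimage. By simple connectivity, a closed lift of $w$ runs around it. Deleting one edge from each cycle leaves a tree.
\end{proof}

Now suppose that $(\Gamma,w)$ is not elementary. Then $\pi_1(\Gamma_w)$ has rank at least two, so there is an epimorphism $\varphi\colon G\to\Z$ which does not vanish on $\pi_1(\Gamma_w)$. Let $\widehat\Gamma$ be the corresponding cyclic cover of $\Gamma$, with deck group $\langle\tau\rangle$. Index the lifts of each vertex or edge $x$ of $\Gamma$ as $x_j=\tau^jx_0$, and call $j$ the \emph{height} of $x_j$. The lifts $w_j=\tau^jw_0$ of $w$ are closed. Fix any edge $z$ of $\Gamma_w$, and index its lifts so that the lowest and highest ones traversed by $w_0$ are $z_0$ and $z_\mu$.

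A \emph{window} is a finite subgraph $\Delta\subseteq\widehat\Gamma$ containing $w_0$, such that for each vertex or edge $x$ of $\Gamma$ the set $\{j: x_j\in\Delta\}$ is a non-empty interval, which for $x=z$ is $[0,\mu]$. Put
$$\Delta_i=\tau^i\Delta,\qquad \Theta_i=\Delta_i\cap\Delta_{i+1}.$$
We can construct windows by choosing the intervals first for the edges and then for the vertices. In doing so we can make $\Theta_0$ contain any given finite subgraph whose lifts of $z$ are among $z_1,\dots,z_\mu$. On the other hand, $\Theta_i$ always omits the edge $z_i$ of $w_i$ and the edge $z_{i+\mu+1}$ of $w_{i+1}$.

Let $\Gamma'$ be the component of $\Delta$ containing $w_0$. Then \emph{$(\Gamma',w_0)$ has smaller complexity than $(\Gamma,w)$}. Indeed, otherwise the surjective immersion $\Gamma'_{w_0}\to\Gamma_w$ would be bijective on vertices, hence an isomorphism, and $\varphi$ would vanish on $\pi_1(\Gamma_w)$.

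A $(\Gamma,w)$-graph $Y$ maps through $C$ to $\widehat\Gamma$. Define a graph $T_Y$ as follows. For each $i$, it has a vertex for each component of the preimage of $\Delta_i$ in $Y$, and an edge for each component of the preimage of $\Theta_i$. Such an edge joins the two components, over $\Delta_i$ and $\Delta_{i+1}$, which contain it. We call these components the \emph{vertex spaces} and \emph{edge spaces} of $Y$. The map $Y\to C$ induces a morphism $T_Y\to T_C$.

\begin{Prop}\label{prop:split}
Fix a window. The following hold for every $(\Gamma,w)$-graph $Y$, with bounds independent of $Y$.
\begin{enumerate}
\item $T_Y$ is a tree. The vertex spaces containing a given vertex or edge of $Y$ form a segment of bounded length in $T_Y$. A path in $Y$ joining vertex spaces on opposite sides of an edge $E$ of $T_Y$ meets $E$.
\item Each edge space is a tree, and embeds in an edge space of $C$. Each vertex space over a translate of $\Gamma'$ is a $(\Gamma',w_0)$-graph, and the other vertex spaces are trees. When $Y=C$ the former are copies of the Cayley graph of $(\Gamma',w_0)$, whose group therefore embeds in $G$.
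\item There is a non-decreasing function $f$ such that $d_Q(y,y')\leq f(d_Y(y,y'))$ for all vertices $y,y'$ of any vertex or edge space $Q$.
\item If distinct edges $F,F'$ of $T_Y$ at a vertex $V$ have the same image in $T_C$, then $V$ lies over a translate of $\Gamma'$, and $F,F'$ are twins in $V$ for one of the Magnus subgraphs $\Theta_{-1}\cap\Gamma'$ and $\Theta_0\cap\Gamma'$.
\end{enumerate}
\end{Prop}

\begin{proof}
For a vertex or edge $c$ of $Y$, the indices $i$ such that $c$ lies over $\Delta_i$ are the integer points of a non-empty real interval $I_c$ with integer endpoints and bounded length. For a disc $c$ attached over $w_i$, put $I_c=\{i\}$. The union $\overline Z$ of the sets $c\times I_c$ is a subcomplex of $\overline Y\times\mathbb R$. Since each $I_c$ is contractible, the projection $\overline Z\to\overline Y$ is a homotopy equivalence, so $\overline Z$ is simply connected.

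Now $\overline Z$ is a graph of spaces over $T_Y$, assembled from the vertex spaces with their discs and the cylinders $E\times[0,1]$. Hence $T_Y$ is a tree, and the rest of (1) follows from the description of the intervals $I_c$.

Let $V$ be a vertex space over $\Delta_i$, and $E$ an adjacent edge space. The only discs attached to $V$ lie over $w_i$, and $E$ immerses in a subgraph of $\Delta_i$ omitting an edge of $w_i$. By the Freiheitssatz, $\pi_1(E)$ injects into the fundamental group of $V$ with its discs. So $\pi_1(\overline Z)=1$ is the fundamental group of a graph of groups with injective edge maps, and all the vertex and edge groups are trivial. This gives (2), since an immersion of trees is injective, and since the vertex spaces of $C$ are covering spaces in which every lift of the relator is closed.

The group $\ker\varphi$ acts on the preimage of $\Theta_0$ in $C$ with finite quotient. Thus for each $\rho$ there are only finitely many orbits of pairs of vertices of this preimage at distance at most $\rho$ in $C$. After translating by $G$, we obtain (3) for all the edge spaces of $C$. It follows for those of $Y$, because they embed isometrically in those of $C$ and the map $Y\to C$ does not increase distances. For a vertex space $V$, cut a geodesic of $Y$ with endpoints in $V$ at all its vertices in $V$. By (1), each piece is an edge of $V$ or has both endpoints in one adjacent edge space. Replacing pieces of the second kind by paths in those edge spaces proves (3) for $V$.

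In (4), $F$ and $F'$ lie over the same $\Theta_i$ and map into the same edge space of $C$. If $V$ did not lie over a translate of $\Gamma'$, then the vertex space of $C$ containing its image would be a tree. A reduced path in $V$ from $F$ to $F'$ would then map into that edge space, forcing $F=F'$. The claim now follows from (2).
\end{proof}

\section{Asymptotic Dimension and Property A}\label{sec:asdim}

In this section we bound the asymptotic dimension. The idea of cutting a tree of spaces at a fixed distance beyond its edge spaces is due to Dranishnikov \cite{Dra}, and was applied to one-relator groups in \cite{Tse}. As there is no group action in our situation, we give a direct argument.

\begin{Thm}\label{thm:asdim}
For every one-relator pair $(\Gamma,w)$, the family of all $(\Gamma,w)$-graphs has asymptotic dimension at most two.
\end{Thm}

\begin{proof}
We use induction on complexity. The elementary case is Lemma~\ref{lem:elementary}, so assume the pair is not elementary and fix a window. All distances below are measured in a $(\Gamma,w)$-graph $Y$, and all bounds are independent of $Y$. By Proposition~\ref{prop:split}(2),(3) and induction, the family of edge spaces has dimension at most one, and the family of vertex spaces has dimension at most two.

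Let $B(V,k)$ be the union of the vertex spaces within distance $k$ of $V$ in $T_Y$. We first show, by induction on $k$, that for fixed $k$ the family of these sets has dimension at most two. Let $V_j$ run over the vertex spaces at distance $k+1$ from $V$, and put $N=N_r(B(V,k))$. A path between two different $V_j$ meets $B(V,k)$, so the sets $V_j\setminus N$ are more than $r$ apart. Colour each of them with three colours so that monochromatic $r$-chains have diameter at most some $D$. Then colour $N$ so that monochromatic $(D+2r)$-chains are bounded, and apply Lemma~\ref{lem:union} to each colour.

Now fix $r\geq1$ and choose a root in $T_Y$. For an edge $E$ of $T_Y$, let $Y^E$ be the union of the vertex spaces beyond $E$. Define $g_E(y)=d_Y(y,E)$ for $y\in Y^E$, and $g_E(y)=0$ otherwise. By Proposition~\ref{prop:split}(1), $g_E$ is $1$-Lipschitz, and there is an $L$ such that edge spaces whose depths in $T_Y$ differ by at least $L$ are more than $10r$ apart. Call an edge \emph{selected} if its depth is a positive multiple of $L$. For distinct selected edges $E$ and $E'$ we have:
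\begin{itemize}
\item[(a)] if $E'$ is beyond $E$, then $g_E>10r$ on $Y^{E'}$;
\item[(b)] if neither is beyond the other, then $g_E=0$ on $Y^{E'}$.
\end{itemize}
The \emph{collar} of a selected edge $E$ is $W_1\cup W_2\cup W_3$, where
$$W_n=\{y: nr<g_E(y)\leq(n+1)r\}.$$
By (a) and (b), different collars are more than $r$ apart.

For a vertex $y$ in no collar, let $\beta(y)$ be the set of selected edges $E$ with $g_E(y)>4r$. By (a) and (b), this is the set of all selected edges on some finite reduced path from the root. Call the fibres of $\beta$ \emph{regions}. Different regions are more than $r$ apart, since $g_E\leq r$ on one and $g_E>4r$ on the other for some $E$. Moreover, each region lies in $N_r(B(V,L))$, where $V$ is the far endpoint of the last edge of $\beta(y)$, or the root if $\beta(y)$ is empty. Indeed, a vertex of the region lying beyond one of the next selected edges is within $r$ of that edge space. So the family of regions has dimension at most two.

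Each collar lies in $N_{4r}(E)$, and so can be partitioned into two sets $U,U'$ in which $r$-chains have diameter at most some $D$. We colour the collar as follows.
$$\begin{array}{c|ccc}
 & W_1&W_2&W_3\\ \hline
U&0&2&2\\
U'&1&1&0
\end{array}$$
No step of an $r$-chain goes from $W_1$ to $W_3$. So a monochromatic $r$-chain in a collar has diameter at most $D$, and lies in $W_1\cup W_2$ or in $W_2\cup W_3$.

Consider a vertex $y$ in no collar and within $r$ of such a chain. In the first case $0<g_E(y)\leq r$, and $\beta(y)$ consists of the selected edges preceding $E$. In the second case $4r<g_E(y)\leq5r$, and $\beta(y)$ consists of these together with $E$. In either case the chain is within $r$ of at most one region.

Finally, colour each region with $0,1,2$ so that monochromatic $(D+2r)$-chains in it are bounded. By the above, a monochromatic $r$-chain in $Y$ meets at most one region, so its diameter is bounded by Lemma~\ref{lem:union}.
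\end{proof}

Finite asymptotic dimension implies Property A for spaces of bounded geometry, uniformly over a family \cite{NY}. For a finitely generated inverse monoid, Property A implies nuclearity of the uniform Roe algebra and exactness of the reduced $C^*$-algebra \cite{LM}. With Proposition~\ref{prop:examples} we obtain the following.

\begin{Cor}\label{cor:asdim}
Every inverse monoid $\Inv\langle X\mid u=v\rangle$ has asymptotic dimension at most two. It therefore has Property A, its uniform Roe algebra is nuclear, and its reduced $C^*$-algebra is exact. The undirected Cayley graph of a right cancellative one-relation monoid also has asymptotic dimension at most two.
\end{Cor}

The bound is attained by $\Z^2$, which like every one-relator group has a one-relator inverse monoid presentation.

\section{Hyperbolicity}\label{sec:hyp}

In this section we show that hyperbolicity lifts from the group. The difficulty is that $T_Y\to T_C$ may fold, so that a long strip in $Y$ could collapse in $C$. The following lemma rules this out. It holds for every one-relator pair, hyperbolic or not.

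\begin{Lem}[twins diverge]\label{lem:twins}
Let $(\Gamma,w)$ be a one-relator pair, $A$ a Magnus subgraph and $\rho\in\mathbb N$. There is an $L$ such that, whenever $J,J'$ are $A$-twins in a $(\Gamma,w)$-graph $Y$, any path in $J$ whose vertices all lie in $N_\rho(J')$ has endpoints at distance at most $L$ in $Y$.
\end{Lem}

\begin{proof}
We begin with an observation. Let $y\in J$ and $y'\in J'$, and let $\alpha$ be the reduced path over $A$ joining their images in $C$.
\begin{itemize}
\item[$(*)$] No path in $Y$ from $y$ to $y'$ maps into a subforest of $C$ containing $\alpha$.
\end{itemize}
Indeed, the reduced form of such a path would map onto $\alpha$, giving $J=J'$. By $(*)$, twins lie in distinct components over any larger Magnus subgraph. So we may assume that $A$ is obtained from $\Gamma$ by deleting a single edge $z$ of $\Gamma_w$.

Let $y_0,\dots,y_k$ be the vertices of the given path, and choose paths $q_j$ of length at most $\rho$ from $y_j$ to vertices $y_j'\in J'$. We use induction on complexity, over all one-relator pairs. Suppose first that the pair is elementary, and take an edge on a shortest path from $J$ to $J'$. By Lemma~\ref{lem:elementary}, this edge is a bridge or lies on a unique cycle, and every path from $J$ to $J'$ meets that bridge or cycle. Hence $d_Y(y_0,y_k)\leq2\rho+|w|$. Otherwise, form $\widehat\Gamma$ as in Section~\ref{sec:split}, using the edge $z$.

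\emph{Step 1: the heights of the $y_j$ lie in an interval of bounded length.} Choose $c$ such that all vertices and edges on a path of length at most $\rho$ have height within $c$ of that of its initial vertex. Suppose that the height of $y_b$ exceeds that of $y_a$ by more than $2c$. Then for some $i$, all heights on $q_a$ are at most $i$ and all heights on $q_b$ exceed $i$.

Obtain $Y^-$ from $Y$ by deleting the edges over $z_j$ for $j>i+\mu$, and $Y^+$ by deleting those over $z_j$ for $j\leq i$. Attach to $Y^-$ the discs over $w_j$ for $j\leq i$, and to $Y^+$ the remaining discs. This expresses $\overline Y$ as a union of two subcomplexes. Both contain $J$ and $J'$, which are joined by $q_a$ in the first and by $q_b$ in the second. Since $H_1(\overline Y)=0$, the Mayer--Vietoris sequence shows that $J$ and $J'$ are joined in $Y^-\cap Y^+$.

The corresponding subgraph of $C$ contains the preimage of $A$. It is a forest by Proposition~\ref{prop:split}(2), since each of its finite subgraphs lies over $\Theta_i$ for a large enough window. This contradicts $(*)$.

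\emph{Step 2: descent to a vertex space.} Translating the map $Y\to C$, assume that $y_0$ has height $0$. The group $G$ acts with finite quotient on the preimage of $A$ in $C$. So, as in the proof of Proposition~\ref{prop:split}(3), the reduced paths in $J'$ from $y_j'$ to $y_{j+1}'$ have bounded length, as does the reduced path over $A$ in $C$ between the images of $y_0$ and $y_0'$. By Step 1 there is a window, depending on $\rho$ but not on $Y$ or $k$, such that all these paths and the path $y_0,\dots,y_k$ lie over $\Theta_0$.

For this window the $y_j$ lie in one edge space $E$, the $y_j'$ lie in one edge space $E'$, and $E,E'$ have the same image in $T_C$. By $(*)$, $E\neq E'$. The reduced path in $T_Y$ with first edge $E$ and last edge $E'$ therefore has an image in the tree $T_C$ which is not reduced. So it contains consecutive edges $F,F'$, meeting at a vertex $V$, with the same image. By Proposition~\ref{prop:split}(4), they are twins in the $(\Gamma',w_0)$-graph $V$.

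By Proposition~\ref{prop:split}(1), each $q_j$ contains vertices $p_j\in F$ and $p_j'\in F'$. By part (3) of the same proposition,
$$d_F(p_j,p_{j+1})\leq f(2\rho+1),\qquad d_V(p_j,p_j')\leq f(\rho).$$
Thus there is a path in $F$ from $p_0$ to $p_k$ which stays within $f(2\rho+1)+f(\rho)$ of $F'$ in $V$. The pair $(\Gamma',w_0)$ has smaller complexity and does not depend on $Y$, so $d_V(p_0,p_k)$ is bounded by induction. Finally $d_Y(y_0,y_k)\leq d_V(p_0,p_k)+2\rho$.
\end{proof}

Next we recall the combination theorem. In a tree of geodesic spaces, a \emph{hallway of length $2m$} consists of the consecutive edges $E_{-m},\dots,E_m$ of a reduced path in the tree, together with geodesic segments $\gamma_i\colon[0,1]\to E_i$. It is \emph{$\rho$-thin} if $\gamma_i(t)$ and $\gamma_{i+1}(t)$ are always within $\rho$ in the vertex space between them. Write $\ell_i$ for the length of $\gamma_i$. One says that \emph{hallways flare} if there are $\lambda>1$ and $m$ such that, for each $\rho$, every $\rho$-thin hallway of length $2m$ with $\ell_0$ sufficiently large satisfies $\max(\ell_{-m},\ell_m)\geq\lambda\ell_0$.

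\begin{Thm}\label{thm:BF}
Let $Z$ be a tree of uniformly hyperbolic geodesic spaces whose edge spaces are uniformly quasi-isometrically embedded in the adjacent vertex spaces. Then $Z$ is hyperbolic if and only if hallways flare.
\end{Thm}

Sufficiency is due to Bestvina and Feighn \cite{BF}, and necessity to Gersten \cite{Ger98} and Bowditch. See \cite[Theorem 3.6]{MR} for the statement in this form, and \cite{KaSa} for a full treatment of trees of spaces. We also need two facts about groups. Finitely presented subgroups of hyperbolic groups of cohomological dimension at most two are hyperbolic (Gersten \cite{Ger96}), and Magnus subgroups of hyperbolic one-relator groups are quasi-convex (Linton \cite{Lin}).

\begin{Thm}\label{thm:hyp}
If the group of a one-relator pair $(\Gamma,w)$ is hyperbolic, then there is a $\delta$ such that every $(\Gamma,w)$-graph is $\delta$-hyperbolic.
\end{Thm}

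\begin{proof}
Again we use induction on complexity, the elementary case being Lemma~\ref{lem:elementary}. Fix a window. The group $G'$ of $(\Gamma',w_0)$ is hyperbolic. Indeed, if $w$ is a proper power then so is $w_0$, and Newman's spelling theorem applies \cite{LS}. Otherwise $G$ has cohomological dimension at most two by Lyndon's theorem \cite{LS}, and Gersten's theorem applies to $G'\leq G$. By induction, the vertex spaces of all $(\Gamma,w)$-graphs are uniformly hyperbolic.

By Linton's theorem there is a $K$ such that $d_E\leq Kd_V$ on the vertices of any edge space $E$ of $C$, for each adjacent vertex space $V$. The same inequality holds in every $(\Gamma,w)$-graph $Y$, since the map to $C$ is isometric on edge spaces and does not increase distances in vertex spaces.

Let $Z_Y$ be the tree of spaces from the proof of Proposition~\ref{prop:split}, without its discs. It is uniformly quasi-isometric to $Y$, because the intervals $I_c$ have bounded length. Since $C$ is hyperbolic, hallways in $Z_C$ flare, with constants $\lambda$ and $m$, say.

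Consider a $\rho$-thin hallway of length $2m$ in $Z_Y$. Up to an additive constant, each of $\ell_i$ and $\ell_{i+1}$ is at most $K$ times the other. So all the $\ell_i$ are as large as we please once $\ell_0$ is large enough. If $E_i$ and $E_{i+1}$ had the same image in $T_C$, then they would be twins in the vertex space between them, by Proposition~\ref{prop:split}(4). As $\gamma_i$ stays within $\rho$ of $E_{i+1}$, Lemma~\ref{lem:twins} and the inequality $d_E\leq Kd_V$ would then bound $\ell_i$.

Hence, once $\ell_0$ exceeds a constant independent of $Y$, the path $E_{-m},\dots,E_m$ has reduced image in $T_C$. The hallway then maps to a $\rho$-thin hallway in $Z_C$ with the same lengths $\ell_i$. Increasing the constant if necessary, we get $\max(\ell_{-m},\ell_m)\geq\lambda\ell_0$. By Theorem~\ref{thm:BF}, $Z_Y$ is hyperbolic.

For uniformity, take any sequence $Y_n$ of $(\Gamma,w)$-graphs, and join a point of each $Z_{Y_n}$ by an edge to one new point. The result is a tree of spaces whose new edge spaces are points. Thin hallways of length $2m$ with large $\ell_0$ avoid these, so hallways flare. This space is therefore hyperbolic, and it contains every $Z_{Y_n}$ as a convex subspace.
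\end{proof}

\begin{Cor}\label{cor:hyp}
Suppose that $G=\Gp\langle X\mid u=v\rangle$ is hyperbolic. Then there is a $\delta$ such that every Sch\"utzenberger graph of $\Inv\langle X\mid u=v\rangle$ is $\delta$-hyperbolic. If $u$ and $v$ are positive and $\Mon\langle X\mid u=v\rangle$ is right cancellative, then its undirected Cayley graph is hyperbolic.
\end{Cor}

The hypothesis holds whenever $G$ has torsion. By the recent proof of Gersten's conjecture \cite{OAI}, it is equivalent to $G$ having no Baumslag--Solitar subgroup. By Proposition~\ref{prop:examples}, Corollaries~\ref{cor:asdim} and \ref{cor:hyp} remain true, with the same constants, if one adds to the inverse monoid presentation any set of relations which hold in the free group. They also hold uniformly for the Schreier graphs of all subgroups generated by conjugates of $uv^{-1}$.

\begin{Ex}[hyperbolicity does not lift with two relations]
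Let
$$S=\Inv\langle a,b,t\mid aa^{-1}a^{-1}a\,bb^{-1}b^{-1}b\,aba^{-1}b^{-1}=1,\ tbt^{-1}=1\rangle.$$
The maximal group image is free on $a$ and $t$. The fundamental group of $\Sg(1)$ is generated by conjugates of the relator loops, so its $t$-edges are bridges. The second relator creates $b$-loops only at vertices with positive $t$-exponent. The $\{a,b\}$-component of $1$ is therefore an isometrically embedded Cayley graph of $\Z^2$, and $\Sg(1)$ is not hyperbolic.
\end{Ex}

\section{Distortion and Decidability}\label{sec:questions}

We now turn to the questions of \cite{KSz}, which concern presentations with any finite number of relations. The \emph{length} of $s\in S$ is the distance from $ss^{-1}$ to $s$ in $\Sg(s)$. The \emph{group distortion} of $S$ is bounded by a function $\phi$ if the length of every $s$ is at most $\phi$ of the word length of $s\sigma$. An $F$-inverse monoid is \emph{effectively $F$-inverse} if a word for the greatest element of a given $\sigma$-class can be computed. When $G$ has decidable word problem, this implies a recursive bound on distortion \cite[Proposition 5.4]{KSz}. Following \cite{KSz}, we call a submonoid of a group \emph{right reversible} if any two of its principal right ideals meet.

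Questions 5.10--5.12 of \cite{KSz} each assume that $G$ has decidable word problem, and ask the following.
\begin{itemize}
\item[(Q1)] If $S$ is finitely presented, special and $E$-unitary, with right reversible prefix monoid, does $S$ have decidable word problem?
\item[(Q2)] If $G=PP^{-1}$ for a right reversible submonoid $P$, is membership in $P$ decidable?
\item[(Q3)] If $S$ is finitely presented and $F$-inverse, and perhaps also special, is $S$ effectively $F$-inverse?
\end{itemize}
For the first two, we show that one central generator suffices to hide any finitely generated submonoid inside a reversible one.

\begin{Thm}\label{thm:reversible}
Let $M$ be a finitely generated submonoid of a finitely presented group $H$. There is a finitely presented special $F$-inverse monoid $S$, with maximal group image $G=H\times\Z$ and linearly bounded group distortion, whose prefix monoid $P$ satisfies $G=PP^{-1}$ and $P\cap(H\times\{0\})=M\times\{0\}$. Membership in $M$ reduces to the word problem of $S$.
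\end{Thm}

\begin{proof}
Take a finite presentation $H=\Mon\langle A\mid r=1\ (r\in R)\rangle$, in which for each $a\in A$ there is an $\bar a\in A$ with $a\bar a,\bar aa\in R$. Let $v_1,\dots,v_k\in A^*$ generate $M$. Put $X=A\cup\{z,b_1,\dots,b_k\}$, and consider the equations between positive words
\begin{equation}\label{eq:rels}
xz=zx\quad(x\in X),\qquad r=z^{|r|}\quad(r\in R),\qquad b_iz^{|v_i|}=v_i\quad(1\leq i\leq k).
\end{equation}
Let $S$ have generators $X$ and relators $xx^{-1}$ for $x\in X$, together with $uv^{-1}$ for each equation $u=v$ in \eqref{eq:rels}. Its maximal group image is $H\times\Z$, through $a\mapsto(a,1)$, $z\mapsto(1,1)$ and $b_i\mapsto(v_i,0)$. Each prefix of $uv^{-1}$ equals a prefix of $u$ or of $v$ in $G$, so $P$ is generated by $X$. Hence $P\cap(H\times\{0\})=M\times\{0\}$.

On the vertex set $Y$ of any Sch\"utzenberger graph, the letters of $X$ act as everywhere defined injections satisfying \eqref{eq:rels}. They therefore act on the direct limit $\Omega$ of the sequence $Y\xrightarrow{z}Y\xrightarrow{z}\cdots$, in which $Y$ embeds. On $\Omega$ the letter $z$ is bijective, and so by \eqref{eq:rels} are all the others. Thus $G$ acts on $\Omega$, and a path in $Y$ whose label is trivial in $G$ is closed. So $S$ is $E$-unitary.

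Let $g=(h,n)\in G$, and let $v\in A^*$ be a shortest word for $h$. Then $g$ is represented by $w_g=vz^pz^{-q}$, where $p,q\geq0$, $pq=0$ and $p-q=n-|v|$. In particular $G=PP^{-1}$. The path $w_g$ from $1$ consists of a positive path from $1$ followed by the reverse of a positive path from $g$, so it lies in $\Sg(1)\cup g\,\Sg(1)$. By \eqref{eq:closure} it lies in the Sch\"utzenberger graph of every element over $g$, and so, as in \cite[Lemma 4.10]{KSz}, it represents the greatest such element. The bound $|w_g|\leq2|v|+|n|$ shows that the distortion is linear.

Finally, a word $v\in A^*$ represents an element of $M$ if and only if $(v,0)\in P$. This holds if and only if $u=vz^{-|v|}$ labels a path from $1$ in $\Sg(1)$, that is, if and only if $uu^{-1}=1$ in $S$.
\end{proof}

The equality $G=PP^{-1}$ implies that $P$ is right reversible. Roman'kov \cite{Rom} showed that some finite direct power of the Heisenberg group has a finitely generated submonoid with undecidable membership problem.

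\begin{Cor}
Questions (Q1) and (Q2) have negative answers, even when $G$ is nilpotent of class two, $P$ is finitely generated and the group distortion is linear.
\end{Cor}

For (Q3) we use Bridson's theorem \cite{Bri} that some right-angled Artin group $H$ has a finitely presented subgroup $K$ with undecidable membership problem. It was used in \cite[Example 5.2]{KSz} to obtain non-recursive distortion in a Clifford monoid with a non-special presentation.

\begin{Thm}\label{thm:nonrecursive}
There is a finitely presented special $F$-inverse monoid whose maximal group image is a right-angled Artin group and whose group distortion has no recursive bound. In particular it is not effectively $F$-inverse, and both forms of (Q3) have a negative answer.
\end{Thm}

\begin{proof}
Take finite presentations $H=\Gp\langle A\mid R\rangle$ and $K'=\Gp\langle B\mid Q\rangle$, where $k\mapsto k'$ is an isomorphism $K\to K'$. For $b\in B$, let $u_b$ be a word over $A^{\pm1}$ for the corresponding element of $K$. Let $S$ have generators $A\cup B\cup\{t\}$ and relators
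$$xx^{-1},\ x^{-1}x\quad(x\in A\cup B),\qquad r\quad(r\in R\cup Q),\qquad tt^{-1},\qquad tbt^{-1}u_b^{-1}\quad(b\in B).$$
Its maximal group image $G$ is the HNN extension of $H*K'$ in which $t^{-1}kt=k'$. Eliminating $B$ shows that $G\cong H*\Z$.

On the vertices of any Sch\"utzenberger graph, $H*K'$ acts by permutations and $t$ by an everywhere defined injection. As partial maps these satisfy
$$kt=tk',\qquad t^{-1}k=k't^{-1},\qquad tk't^{-1}=k,\qquad t^{-1}kt\subseteq k'\qquad(k\in K).$$
By the last two relations, every path can be replaced by one with the same endpoints whose label is Britton-reduced and has the same value in $G$. By the first two and the normal form theorem for HNN extensions \cite{LS}, all Britton-reduced words for a given $g\in G$ define the same partial map. So any one of them labels a path from $ss^{-1}$ to $s$ in $\Sg(s)$ for every $s$ over $g$. Thus $S$ is $F$-inverse.

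Suppose the distortion is bounded by a recursive function $\phi$, which we may take to be non-decreasing. Call a word \emph{non-negative} if all its prefixes have non-negative $t$-exponent sum. Let $h$ be a word over $A^{\pm1}$, and put $g=t^{-1}ht\in G$.

If $h\in K$, then $g\in K'$ is the image of a unit of $S$. This unit is joined to $1$ by a path in $\Sg(1)$ of length at most $\phi(|h|+2)$. The label of the path is non-negative, since $\Sg(1)$ maps into $P$ and all the relators are non-negative. If $h\notin K$, then $t^{-1}ht$ is Britton-reduced, and so no Britton-reduced word for $g$ is non-negative. Since Britton reduction preserves non-negativity, no word for $g$ is non-negative.

Hence $h\in K$ if and only if some non-negative word of length at most $\phi(|h|+2)$ equals $g$ in $G$. This is decidable, which is a contradiction.
\end{proof}

Our last result shows that a subgroup with undecidable membership problem is unavoidable in such an example. By Theorem~\ref{thm:reversible}, applied to a nilpotent group, its hypotheses do not imply that $S$ has decidable word problem.

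\begin{Thm}\label{thm:effective}
Let $S$ be a finitely presented special $F$-inverse monoid. If every finitely generated subgroup of its maximal group image $G$ has decidable membership problem, then $S$ is effectively $F$-inverse.
\end{Thm}

\begin{proof}
Let $U=P\cap P^{-1}$. If a product of elements of $P$ lies in $U$, then so does each factor. So $U$ is generated as a monoid by those prefixes of relators which lie in it, and membership in $U$ is decidable.

For a coset $\Lambda=yU$, let $N(\Lambda)$ be the union of $\Lambda$ and all relator loops based at its elements. This is a connected subgraph of the Cayley graph of $G$. A \emph{boundary edge} of $\Lambda$ is an edge with exactly one endpoint in $\Lambda$. Call two boundary edges \emph{equivalent} if they are equal, or if both lie in $N(\Lambda)$ and their other endpoints lie in the same component of $N(\Lambda)\setminus\Lambda$. Equivalence is decidable. Indeed, $U$ acts freely on $N(U)\setminus U$ with finite quotient, so the components correspond to the cosets in $U$ of finitely many finitely generated subgroups.

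Let $p$ be a path from $1$ to $g$, and $\Lambda$ a coset meeting $p$. Say that $p$ \emph{crosses} $\Lambda$ if $\Lambda$ contains $1$ or $g$, or if the first and last boundary edges of $\Lambda$ on $p$ are inequivalent. Say that $\Lambda$ is \emph{dominated} if $\Lambda\subseteq\Lambda'P$ for some other coset $\Lambda'$ meeting $p$. Crossing is decidable, and domination is semi-decidable. Moreover, $\Lambda\subseteq\Lambda'P$ defines a partial order on cosets.

Suppose that $\Lambda$ is not dominated. Then by \eqref{eq:closure},
\begin{equation}\label{eq:top}
\text{every vertex $v$ of $Y(p)$ with $vP\cap\Lambda\neq\emptyset$ lies in $\Lambda$.}
\end{equation}
We claim that \emph{$p$ crosses $\Lambda$ if and only if every path from $1$ to $g$ in $Y(p)$ meets $\Lambda$}. We may assume $1,g\notin\Lambda$. If the two boundary edges are equivalent, there is plainly a path avoiding $\Lambda$. Suppose they are inequivalent. Attach a disc along every relator loop in $Y(p)$. By Stephen's procedure the resulting complex is simply connected, and by \eqref{eq:top} every disc meeting $\Lambda$ is based in $\Lambda$.

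If one of the two edges is not in $N(\Lambda)$, then it lies on no disc and is a bridge. A path from $1$ to $g$ avoiding $\Lambda$ would place this bridge on a cycle, which is impossible. If both lie in $N(\Lambda)$, write the complex as a union of two subcomplexes. The first consists of $N(\Lambda)$, its discs, and the edges of $p$ meeting $\Lambda$, and is connected. The second is the largest subcomplex disjoint from $\Lambda$. Their intersection consists of $N(\Lambda)\setminus\Lambda$ and some isolated vertices. By Mayer--Vietoris, distinct components of the intersection cannot be joined in the second subcomplex. This proves the claim.

The algorithm searches, in parallel over all paths $p$ from $1$ to $g$, for one such that every coset meeting $p$ is crossed or dominated. Let $m$ be a path representing the greatest element over $g$, so that $Y(m)\subseteq Y(q)$ for every path $q$ from $1$ to $g$.

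The path $m$ passes the test. Otherwise, by the claim, some path $q$ from $1$ to $g$ in $Y(m)$ avoids an undominated coset $\Lambda$ meeting $m$. Then $Y(q)$ avoids $\Lambda$ by \eqref{eq:top}, contradicting $Y(m)\subseteq Y(q)$. So the search terminates.

Conversely, suppose $p$ passes the test. By the claim, $m$ meets every undominated coset meeting $p$. So $Y(m)$ and $Y(p)$ have the same vertices, and hence the same discs. An edge of $Y(p)$ outside $Y(m)$ would be a bridge whose endpoints are joined in $Y(m)$, which is impossible. Thus $Y(p)=Y(m)$, and $p$ represents the greatest element over $g$.
\end{proof}

The counterexamples in this section use many relations, while the hierarchy of Section~\ref{sec:split} uses the fact that there is only one. We end with two questions which this contrast suggests.

\begin{Ques}
Do (Q1) and (Q3) have positive answers for one-relator special inverse monoids?
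\end{Ques}

\begin{Ques}
Do Corollaries~\ref{cor:asdim} and \ref{cor:hyp} extend to inverse monoids given by finite cycle-free (Adian) presentations?
\end{Ques}

\begin{thebibliography}{99}

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, On the separation profile of infinite graphs, \emph{Groups Geom. Dyn.} 6 (2012).

\bibitem{BF} M.~Bestvina and M.~Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992); addendum and correction, 43 (1996).

\bibitem{Bri} M.~R.~Bridson, On the subgroups of right-angled Artin groups and mapping class groups, \emph{Math. Res. Lett.} 20 (2013).

\bibitem{CMSz} Y.~C.~Chung, D.~Mart\'inez and N.~Szak\'acs, Quasi-countable inverse semigroups as metric spaces, and the uniform Roe algebras of locally finite inverse semigroups, \emph{Groups Geom. Dyn.} 19 (2025).

\bibitem{Dra} A.~Dranishnikov, On asymptotic dimension of amalgamated products and right-angled Coxeter groups, \emph{Algebr. Geom. Topol.} 8 (2008).

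\bibitem{GG} A.~Garreta and R.~D.~Gray, On equations and first-order theory of one-relator monoids, arXiv:1908.00098.

\bibitem{Ger96} S.~M.~Gersten, Subgroups of word hyperbolic groups in dimension 2, \emph{J. London Math. Soc.} 54 (1996).

\bibitem{Ger98} S.~M.~Gersten, Cohomological lower bounds for isoperimetric functions on groups, \emph{Topology} 37 (1998).

\bibitem{Gray} R.~D.~Gray, Undecidability of the word problem for one-relator inverse monoids via right-angled Artin subgroups of one-relator groups, \emph{Invent. Math.} 219 (2020).

\bibitem{GSSz} R.~D.~Gray, P.~V.~Silva and N.~Szak\'acs, Algorithmic properties of inverse monoids with hyperbolic and tree-like Sch\"utzenberger graphs, \emph{J. Algebra} 611 (2022).

\bibitem{Gue} E.~Guentner, Exactness of the one relator groups, \emph{Proc. Amer. Math. Soc.} 130 (2002).

\bibitem{HLM} S.~Hermiller, S.~Lindblad and J.~Meakin, Decision problems for inverse monoids presented by a single sparse relator, \emph{Semigroup Forum} 81 (2010).

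\bibitem{IMM} S.~V.~Ivanov, S.~W.~Margolis and J.~C.~Meakin, On one-relator inverse monoids and one-relator groups, \emph{J. Pure Appl. Algebra} 159 (2001).

\bibitem{KSz} M.~Kambites and N.~Szak\'acs, The large scale geometry of inverse semigroups and their maximal group images, arXiv:2501.06285.

\bibitem{KaSa} M.~Kapovich and P.~Sardar, \emph{Trees of hyperbolic spaces}, arXiv:2202.09526.

\bibitem{Lin} M.~Linton, Hyperbolic one-relator groups, \emph{Canad. J. Math.}; arXiv:2211.04371.

\bibitem{LinH} M.~Linton, One-relator hierarchies, \emph{Duke Math. J.} 174 (2025).

\bibitem{LM} F.~Lled\'o and D.~Mart\'inez, The uniform Roe algebra of an inverse semigroup, \emph{J. Math. Anal. Appl.} 499 (2021).

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{MR} M.~Mj and L.~Reeves, A combination theorem for strong relative hyperbolicity, \emph{Geom. Topol.} 12 (2008); arXiv:math/0611601.

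\bibitem{NY} P.~W.~Nowak and G.~Yu, \emph{Large Scale Geometry}, European Mathematical Society, 2012.

\bibitem{OAI} OpenAI, Baumslag--Solitar-free one-relator groups are hyperbolic, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Rom} V.~Roman'kov, Undecidability of the submonoid membership problem for a sufficiently large finite direct power of the Heisenberg group, arXiv:2209.14786.

\bibitem{Stb} B.~Steinberg, A topological approach to inverse and regular semigroups, \emph{Pacific J. Math.} 208 (2003).

\bibitem{Ste} J.~B.~Stephen, Presentations of inverse monoids, \emph{J. Pure Appl. Algebra} 63 (1990).

\bibitem{Tse} P.~Tselekidis, Asymptotic dimension of graphs of groups and one relator groups, arXiv:1905.07925.

\end{thebibliography}

\end{document}
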